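\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rd}{\mathbb R^d}
\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}

\begin{document}
\title[Invariance principles in cones: a short proof]{A short proof of the invariance principles for random walks in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duraj and Wachtel showed that a centred random walk conditioned to stay in a cone converges, after rescaling, to the Brownian meander of the cone. We deduce this from Donsker's theorem by a short argument, which uses neither strong approximation nor any earlier result on random walks in cones. The moment assumption is the original one, and the cone need only be starlike. The invariance principles for the $h$-transformed walk and for bridges follow as consequences.
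\end{abstract}

\maketitle

\section{Introduction, results and discussion}

Let $X(1),X(2),\ldots$ be independent copies of a random vector $X$ in $\rd$, $d\ge1$, with partial sums $S(n)$. Under $\pr_x$ we write $Z(n)=x+S(n)$ for the walk started at $x$, and we put
$$
X^{(n)}(t):=\frac{Z([nt])}{\sqrt n},\quad t\ge0.
$$
An open connected subset $\Sigma$ of the unit sphere determines a cone and an exit time,
$$
K:=\{rz:\ r>0,\ z\in\Sigma\},\qquad \tau:=\inf\{n\ge1:\ Z(n)\notin K\}.
$$

Duraj and Wachtel \cite{DuW} found the limit of $X^{(n)}$ conditioned on $\{\tau>n\}$. Their proof continues the analysis of Denisov and Wachtel \cite{DW15} and depends on a large part of it. The aim of this note is to give a direct proof.

We first fix the setting. For $d\ge2$, take $\Sigma$ regular for the Dirichlet problem. Let $0<\lambda_1<\lambda_2\le\ldots$ be the Dirichlet eigenvalues of the Laplace--Beltrami operator in $\Sigma$, with orthonormal eigenfunctions $m_1>0,m_2,\ldots$. Set
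$$
a_j:=\sqrt{\lambda_j+(d/2-1)^2},\qquad p:=a_1-(d/2-1),\qquad u(z):=|z|^pm_1(z/|z|).
$$
For $d=1$ we take $K=(0,\infty)$, $p=1$ and $u(z)=z$. The function $u$ is positive and harmonic in $K$. We extend it by zero to a continuous function on $\rd$. The following hypotheses are in force throughout.
\begin{itemize}
\item {\it Cone:} $K$ is starlike, that is, $x_0+K\subset K$ and ${\rm dist}(x_0+K,\partial K)>0$ for some $x_0\in\Sigma$. This holds for all convex cones.
\item {\it Normalisation:} $X$ has mean zero and identity covariance matrix.
\item {\it Moments:} $\e|X|^\alpha<\infty$, where $\alpha=p$ if $p>2$, and $\alpha$ is some number larger than $2$ otherwise.
\end{itemize}
The conditions on $X$ are those of \cite{DuW}. That paper also requires $K$ to be $C^2$ and $m_1$ to extend beyond $\Sigma$ as an eigenfunction; we need neither. The admissible starting points form the set $K_+$ of all $x\in K$ with the following property: for some $\gamma>0$ and every $R>0$, the walk started at $x$ has a positive probability of visiting
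$$
D_{R,\gamma}:=\{z\in K:\ |z|\ge R,\ {\rm dist}(z,\partial K)\ge\gamma|z|\}
$$
before time $\tau$.

Let $B$ be a standard Brownian motion, and let $\tau^{bm}_z$ be the exit time of $z+B$ from $K$. Define
$$
e_t(z):=\frac{u(z)\,e^{-|z|^2/2t}}{2^{p+d/2-1}\,\Gamma(p+d/2)\,t^{p+d/2}},\qquad \varkappa:=\int_Ke_1(z)\,dz.
$$
The Brownian meander $M_K$ is the continuous process on $[0,1]$, starting at $0$, whose law is determined as follows. For each $t\in(0,1]$ the density of $M_K(t)$ is $\varkappa^{-1}e_t(z)\pr(\tau_z^{bm}>1-t)$, and from there the process moves as a Brownian motion conditioned to remain in $K$ until time $1$. This is the process constructed by Garbit \cite{Gar09} for smooth convex cones. Its existence in every starlike cone will come out of the proof.

\begin{theorem}\label{t.meander}
Let $x\in K_+$. Under $\pr_x(\,\cdot\,|\,\tau>n)$, the process $X^{(n)}$ converges weakly to $M_K$ in $(D[0,1],\|\cdot\|_\infty)$.
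\end{theorem}

For the half-line see Bolthausen \cite{Bolt76}, and for planar walks with bounded steps see Shimura \cite{Shim91} and Garbit \cite{Gar11}. The proof in \cite{DuW} waits until the walk is at distance $n^{1/2-\varepsilon}$ from $\partial K$ and then couples it with a Brownian motion. At that moment the chance of surviving is still polynomially small, so the coupling must have a polynomial rate. The proof also uses Fuk--Nagaev inequalities, the limit theorem of \cite{Gar09}, and the discrete harmonic function, entrance time estimates and tail asymptotics of \cite{DW15}.

Later work has changed parts of this scheme. Denisov and Wachtel \cite{DW19} removed the extension hypothesis, and so obtained Theorem~\ref{t.meander} for cones that are convex, or starlike and $C^2$. In \cite{DW24} they constructed the harmonic function from Green function estimates, assuming $u(z)\asymp|z|^{p-1}{\rm dist}(z,\partial K)$, under a weaker moment condition for $p\le2$. Building on this, Denisov and Zhang \cite{DZ} replaced the coupling by the functional central limit theorem. They obtained the tail of $\tau$ and the limit law of the endpoint for Markov chains, and left convergence of the paths aside. Cygan, Denisov, Palmowski and Wachtel \cite{CDPW} proved the analogue of Theorem~\ref{t.meander} for stable walks, also without coupling.

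Here we stop the walk as soon as $\max\{|Z(k)|,\sqrt k\}$ reaches a level $r$. We compare two quantities at the levels $r$ and $4r$: the probability of being alive, and the mean of $u$. Each controls the growth of the other, and this shows at once that the first is $O(r^{-p})$ and that the second converges. We then restart the walk at the level $r=\delta\sqrt n$. The mass alive at this level already has the final order $n^{-p/2}$, so an error $o(1)$ in the Brownian approximation is harmless, and Donsker's theorem suffices. Apart from textbook facts, the only other input is the series for the Brownian heat kernel of a cone.

Several ideas are borrowed. Expanding a shifted copy of $u$ as in Lemma~\ref{l.taylor}, and bounding large jumps through the expected lifetime, come from \cite{DW15,DW19}. Iterations over scales, of a different form, appear in \cite{DW10,DW19}. Our use of Lemma~\ref{l.boundary} is in the spirit of the separation lemmas of Lawler \cite{Law96}. As in \cite{Gar09,CDPW}, we treat times away from zero first. The contribution of this note is the self-contained recursion that proves Proposition~\ref{p.main}, and the observation that nothing more is needed.

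\vspace{12pt}

The proof also shows that $V(x):=\lim_{n}\e_x[u(Z(n));\tau>n]$ exists, is harmonic for the killed walk and is positive on $K_+$. Let $\pr_x^{(V)}$ be the Doob transform of the killed walk by $V$. Let $\pr_0^{(u)}$ be the law of the continuous process that starts at $0$, has density $ue_t$ at each time $t>0$, and then moves as the Doob transform of killed Brownian motion by $u$. The second invariance principle of \cite{DuW} reads as follows.

\begin{theorem}\label{t.h}
Let $x\in K_+$. The law of $X^{(n)}$ under $\pr^{(V)}_x$ converges weakly to $\pr_0^{(u)}$, for the topology of uniform convergence on bounded time intervals.
\end{theorem}

We obtain it by reweighting the meander, as Caravenna and Chaumont \cite{CC08} did on the half-line.

\vspace{12pt}

The third result of \cite{DuW} concerns bridges. Write $\widetilde K_+$ for the set $K_+$ of the walk with step $-X$.

\begin{theorem}\label{t.bridge}
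Suppose that $X$ takes values in a non-degenerate linear image of $\mathbb Z^d$. Let $x\in K_+$, $y\in\widetilde K_+$, and let $n\to\infty$ through values with $\pr_x(Z(n)=y)>0$. Under $\pr_x(\,\cdot\,|\,\tau>n,Z(n)=y)$, the process $X^{(n)}$ converges weakly on $[0,1]$ to a continuous process whose law depends only on $K$.
\end{theorem}

The proof combines Theorem~\ref{t.meander} with time reversal and the local limit theorem for the free walk. A combination of this kind was used for local probabilities in \cite{DW15}.

\begin{remark}
In \cite{DuW}, $M_K$ and $\pr_0^{(u)}$ are introduced as limits of conditioned Brownian motions whose starting point tends to $0$. Letting this point move along a ray in Lemma~\ref{l.kernel} below, and using Scheff\'e's lemma, one recovers the descriptions given above. All our limit processes are continuous, so weak convergence in the Skorokhod topology implies weak convergence in the uniform one.
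\hfill$\diamond$
\end{remark}

\section{The meander limit: proof of Theorem \ref{t.meander}}

Constants $c,C$ depend only on $K$ and on the law of $X$. Any further dependence is shown by a subscript.

\subsection{Brownian motion in the cone}
Since $K$ is starlike, some multiple $v$ of $x_0$ satisfies
\begin{equation}\label{shift}
z+\rho v+\xi\in K\quad\text{whenever }z\in K,\ \rho>0,\ |\xi|\le2\rho.
\end{equation}
Hence, for $z\in\partial K$, the open cone $\{z-\rho v-\xi:\rho>0,|\xi|<2\rho\}$ is disjoint from $\overline K$. This uniform exterior cone condition has two classical consequences.

First, $\partial K$ is Lebesgue null and, by Blumenthal's zero-one law, a Brownian motion that reaches $\partial K$ leaves $\overline K$ immediately. Thus, for $y\in\overline K$ and $T>0$,
\begin{equation}\label{cross}
\text{almost surely, during $[0,T]$ the path $y+B$ stays in $K$ or leaves $\overline K$.}
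\end{equation}
Second, a harmonic function that vanishes on such a boundary is locally H\"older continuous up to it \cite[Theorem 8.29]{GT}. By homogeneity, there is $\beta>0$ with
\begin{equation}\label{holder}
|u(z+\xi)-u(z)|\le C(|\xi|/R)^\beta R^p\quad\text{for }|z|,|\xi|\le R.
\end{equation}

Let $b_t(y,z)$ be the transition density of Brownian motion killed on leaving $K$.

\begin{lemma}\label{l.kernel}
For fixed $t>0$, as $s\to0$ and $y\to0$ in $K$,
$$
\int_K|b_{t-s}(y,z)-u(y)e_t(z)|\,dz=o(|y|^p).
$$
\end{lemma}

\begin{proof}
By scaling and the $L^1$-continuity of $t\mapsto e_t$, we may take $s=0$ and $t=1$. Ba\~nuelos and Smits \cite[Lemma 1]{BS97} proved that
$$
b_1(y,z)=\frac{e^{-(|y|^2+|z|^2)/2}}{(|y||z|)^{d/2-1}}\sum_{j\ge1}I_{a_j}(|y||z|)\,m_j\Big(\frac y{|y|}\Big)m_j\Big(\frac z{|z|}\Big),
$$
where $a_j\ge cj^{1/(d-1)}$ and $\|m_j\|_\infty^2\le Ca_j^{d-1}$; see also \cite[Section 5.1]{Gar09}. For $d=1$ the reflection principle gives this formula with a single term, $a_1=1/2$.

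The power series of the Bessel function shows that $1\le\Gamma(a+1)(\zeta/2)^{-a}I_a(\zeta)\le e^\zeta$. So the first term equals $u(y)e_1(z)$ times a factor between $e^{-|y|^2/2}$ and $e^{|y||z|}$, and dominated convergence applies to it. For $j\ge2$ and $|y|\le1$, the bound $|z|^a\le\Gamma(a+1)e^{|z|}$ gives $I_{a_j}(|y||z|)\le2^{-a_j}|y|^{a_2}e^{2|z|}$. These terms therefore add up to at most $C|y|^{p+a_2-a_1}|z|^{1-d/2}e^{2|z|-|z|^2/2}$ in absolute value, and the integral of this is $o(|y|^p)$.
\end{proof}

\subsection{Reduction to the stopped walk}
For $r>0$ define
$$
\sigma_r:=\min\{k\ge0:\ |Z(k)|\ge r\text{ or }k\ge r^2\}.
$$
Note that $\sigma_r\le2r^2$ for $r\ge1$, and that $\sigma_{\sqrt k}\le k$ for integers $k\ge1$. For $x\in K$ put
\begin{align*}
q(r)&:=\pr_x(\tau>\sigma_r),\\
h(r)&:=\e_x[u(Z(\sigma_r));\,\tau>\sigma_r],\\
J(r)&:=\e_x[|Z(\sigma_r)|^p;\,\tau>\sigma_r,\,|Z(\sigma_r)|>2r].
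\end{align*}

\begin{proposition}\label{p.main}
For all $x\in K$ and $r>0$,
\begin{equation}\label{q.bound}
q(r)\le C(1+|x|)^pr^{-p}.
\end{equation}
As $r\to\infty$, $J(r)$ tends to $0$ and $h(r)$ tends to a limit $V(x)$. For some $\varepsilon\in(0,p)$,
\begin{equation}\label{V.bound}
|V(x)-u(x)|\le C(1+|x|)^{p-\varepsilon},\quad x\in K.
\end{equation}
\end{proposition}

From now on $V$ denotes this limit; we check in Section~\ref{s.h} that it is the function named in the introduction. We prove the proposition in Section~\ref{ss.prop}, after deducing the theorem from it.

\medskip
\noindent{\it Step 1: times away from zero.}
Fix $t\in(0,1]$ and a continuous $f:D[0,1]\to[0,1]$ that depends only on the path on $[t,1]$. Let $F$ be the product of $f$ and the indicator that the whole path lies in $K$. Set
$$
\Phi_n(s,y):=\e F\Big(y+\frac{S([n(\cdot-s)^+])}{\sqrt n}\Big),\qquad
\Phi(s,y):=\e F\big(y+B((\cdot-s)^+)\big),
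$$
and $L(f):=\int_Ke_t(z)\Phi(t,z)\,dz$. We claim that
\begin{equation}\label{limit}
n^{p/2}\,\e_x[f(X^{(n)});\tau>n]\to V(x)L(f),\quad x\in K.
\end{equation}

Suppose that $(s_n,y_n)\to(s,y)$ in $[0,1/2]\times\overline K$. By \eqref{cross}, $F$ is almost surely continuous at $y+B((\cdot-s)^+)$. Hence $\Phi(s_n,y_n)\to\Phi(s,y)$ and, by Donsker's theorem, $\Phi_n(s_n,y_n)\to\Phi(s,y)$. It follows that $\Phi_n\to\Phi$ uniformly on compact subsets of $[0,1/2]\times\overline K$. Moreover, the Markov property and Lemma~\ref{l.kernel} give
$$
\Phi(s,y)=\int_Kb_{t-s}(y,z)\Phi(t,z)\,dz=u(y)L(f)+o(|y|^p),\quad (s,y)\to0.
$$
So there is a function $\omega(\delta)$, tending to $0$ with $\delta$, such that for every small $\delta>0$, all large $n$, all $s\le2\delta^2$ and all $y\in K$,
\begin{equation}\label{Phi.bound}
|\Phi_n(s,y)-u(y)L(f)|\le\delta^p\omega(\delta)+C_{t,\delta}|y|^p\,{\bf 1}\{|y|>2\delta\}.
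\end{equation}
For $|y|>2\delta$ we have used only $\Phi_n\le1$ and $u(y)\le C|y|^p$.

Take $r=\delta\sqrt n$. Since $\sigma_r/n\le2\delta^2<t$, the strong Markov property yields
$$
\e_x[f(X^{(n)});\tau>n]=\e_x\Big[\Phi_n\Big(\frac{\sigma_r}n,\frac{Z(\sigma_r)}{\sqrt n}\Big);\tau>\sigma_r\Big].
$$
Inserting \eqref{Phi.bound} and using the homogeneity of $u$, we get
$$
\big|n^{p/2}\,\e_x[f(X^{(n)});\tau>n]-h(r)L(f)\big|\le\omega(\delta)\,r^pq(r)+C_{t,\delta}J(r).
$$
Let $n\to\infty$ and then $\delta\to0$. Proposition~\ref{p.main} gives \eqref{limit}.

\medskip
\noindent{\it Step 2: positivity of $V$.}
With $f=1$ and $t=1$, relation \eqref{limit} becomes
\begin{equation}\label{tail}
n^{p/2}\,\pr_x(\tau>n)\to\varkappa V(x),\quad x\in K.
\end{equation}
By \eqref{q.bound} with $r=\sqrt n$, the left side is at most $C(1+|x|)^p$. Apply the Markov property at a fixed time $k$ in \eqref{tail}. Since $\e_x|Z(k)|^p<\infty$, dominated convergence gives
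\begin{equation}\label{harmonic}
V(x)=\e_x[V(Z(k));\tau>k].
\end{equation}
On $D_{R,\gamma}$ we have $u(z)\ge c_\gamma|z|^p$, so \eqref{V.bound} shows that $V>0$ there when $R$ is large. As $V\ge0$ everywhere, \eqref{harmonic} implies that $V>0$ on $K_+$.

\medskip
\noindent{\it Step 3: times near zero.}
Let $x\in K_+$, $\eta>0$ and $r=\eta\sqrt n$. Suppose that $\tau>n$ and $\max_{k\le tn}|Z(k)|>3r$. Then $\sigma_r\le tn<\tau$. Furthermore, either $|Z(\sigma_r)|>2r$, or the walk moves by more than $r$ within $tn$ steps after $\sigma_r$. By Kolmogorov's maximal inequality,
$$
\pr_x\Big(\sup_{s\le t}|X^{(n)}(s)|>3\eta,\ \tau>n\Big)\le r^{-p}J(r)+q(r)\frac{td}{\eta^2}.
$$
Proposition~\ref{p.main} and \eqref{tail} now give
\begin{equation}\label{near.zero}
\limsup_{n\to\infty}\pr_x\Big(\sup_{s\le t}|X^{(n)}(s)|>3\eta\,\Big|\,\tau>n\Big)\le C_x\,t\,\eta^{-p-2}.
\end{equation}

By \eqref{limit} and \eqref{tail}, $\e_x[f(X^{(n)})\,|\,\tau>n]\to L(f)/\varkappa$. Thus on each interval $[t,1]$ the conditioned process converges to a continuous process, whose law is the one prescribed for $M_K$ on that interval. Together with \eqref{near.zero}, this verifies the modulus of continuity criterion on $[0,1]$, see \cite[Theorem 15.5]{Bil}. So the conditioned laws are tight, and every limit point is continuous, starts at $0$ and has the prescribed law on every $[t,1]$. Therefore $M_K$ exists and is the only limit point. This proves Theorem~\ref{t.meander}.

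\subsection{Proof of Proposition \ref{p.main}}\label{ss.prop}
We need two estimates on a single scale. The first says that the killed walk nearly preserves the mean of $u$.

\begin{lemma}\label{l.taylor}
There is $\varepsilon\in(0,p)$ such that, for all $r\ge1$, all $y\in K$ with $|y|\le r$, and all stopping times $\sigma\le\sigma_r$,
$$
\big|\e_y[u(Z(\sigma));\tau>\sigma]-u(y)\big|\le Cr^{p-\varepsilon}.
$$
\end{lemma}

\begin{proof}
Put $\alpha'=\min\{\alpha,3\}$ and fix $\theta\in(2/\alpha',1)$. Let $\rho=r^\theta$ and $w(z)=u(z+\rho v)$.

Take $z\in K$ with $|z|\le r$. By \eqref{shift}, $w$ is harmonic in the ball of radius $2\rho$ around $z$, and it is bounded there by $Cr^p$. Its derivatives of order $j\le3$ are therefore bounded by $Cr^p\rho^{-j}$ in the ball of radius $\rho$. Let $Q$ be the second order Taylor polynomial of $\xi\mapsto w(z+\xi)$ at $0$. Then
$$
|w(z+\xi)-Q(\xi)|\le
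\begin{cases}
Cr^p|\xi/\rho|^{3},&|\xi|\le\rho,\\
Cr^p|\xi/\rho|^{\alpha},&|\xi|>\rho.
\end{cases}
$$
The second line holds because $w(z+\xi)\le Cr^p|\xi/\rho|^p$ and $|Q(\xi)|\le Cr^p|\xi/\rho|^2$ for $|\xi|>\rho$. The normalisation of $X$ gives $\e Q(X)=w(z)+\frac12\Delta w(z)=w(z)$. Hence
$$
|\e w(z+X)-w(z)|\le Cr^p\rho^{-\alpha'}.
$$
Summing over the at most $2r^2$ steps made up to time $\nu:=\min\{\sigma,\tau\}$, we obtain
\begin{equation}\label{w.mart}
|\e_yw(Z(\nu))-w(y)|\le Cr^{p-(\theta\alpha'-2)}.
\end{equation}

By \eqref{holder}, $|w(z)-u(z)|\le C(\rho/r)^\beta(r+|z|)^p$ for all $z\in\rd$. Also, $|Z(\nu)|$ is at most $r+\max_{k\le2r^2}|X(k)|$, and
$$
\e\max_{k\le2r^2}|X(k)|^p\le(2r^2\,\e|X|^\alpha)^{p/\alpha}\le Cr^p.
$$
So replacing $w$ by $u$ in \eqref{w.mart} costs at most $Cr^{p-\beta(1-\theta)}$. Finally, $u$ vanishes outside $K$, so that $u(Z(\nu))=u(Z(\sigma)){\bf 1}\{\tau>\sigma\}$.
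\end{proof}

The second estimate says that the walk is unlikely to reach the next scale from a point where $u$ is small.

\begin{lemma}\label{l.boundary}
For every $\eta>0$ there is $C_\eta$ such that, for all $r\ge C_\eta$ and all $y\in K$ with $|y|\le2r$,
$$
\pr_y(\tau>\sigma_{3r})\le\eta+C_\eta r^{-p}u(y).
$$
\end{lemma}

\begin{proof}
Otherwise there are $r_j\to\infty$ and $y_j\in K$ with $|y_j|\le2r_j$, $u(y_j/r_j)\to0$ and $\pr_{y_j}(\tau>\sigma_{3r_j})>\eta$. Along a subsequence, $y_j/r_j$ converges to a point $y\in\partial K$ with $|y|\le2$. Almost surely, $y+B$ leaves $\overline K$ at some time $t<1$ with $\sup_{s\le t}|y+B(s)|<3$. The paths with this property form an open set. By Donsker's theorem, $\pr_{y_j}(\tau\le\sigma_{3r_j})\to1$, a contradiction.
\end{proof}

Now fix $x\in K$ and consider the finite, non-decreasing function
$$
A(r):=1+\sup_{0<s\le r}s^pq(s).
$$
Let $r\ge r_0:=R(1+|x|)$, where $R\ge1$ will be chosen independently of $x$. We bound $h$, $J$ and $q$ in turn in terms of $A$.

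\medskip
\noindent{\it The mean of $u$.}
Let $r\le r'\le4r$, and restart the walk at $\sigma_r$ on the event $\{\tau>\sigma_r\}$. If $\sigma_{r'}>\sigma_r$, then Lemma~\ref{l.taylor} applies to the restarted walk, with radius $r'$ and stopping time $\sigma_{r'}-\sigma_r$. Therefore
\begin{equation}\label{h.step}
|h(r')-h(r)|\le Cr^{p-\varepsilon}q(r)\le Cr^{-\varepsilon}A(r).
\end{equation}
Lemma~\ref{l.taylor} also gives $|h(r_0)-u(x)|\le Cr_0^{p-\varepsilon}$. Adding up \eqref{h.step} over the levels $4^jr_0\le r$, we get
\begin{equation}\label{h.bound}
|h(r)-u(x)|\le Cr_0^{-\varepsilon}\big(r_0^p+A(r)\big).
\end{equation}

\medskip
\noindent{\it The overshoot.}
Suppose that $\tau>\sigma_r=k+1$ and $|Z(k+1)|>2r$. Then $k<r^2$ and $|Z(k)|<r$, so $|X(k+1)|>r$ and $|Z(k+1)|\le2|X(k+1)|$. The step $X(k+1)$ is independent of $\{\tau>k\}$, and $\pr_x(\tau>k)\le q(\sqrt k)\le A(r)k^{-p/2}$ for $1\le k<r^2$. Summing over $k$ gives
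\begin{equation}\label{J.bound}
J(r)\le\ell(r)A(r),\qquad \ell(r):=2^p\,\e[|X|^p;|X|>r]\Big(1+\sum_{1\le k<r^2}k^{-p/2}\Big).
\end{equation}
Here $\ell(r)\to0$. Indeed, for $p>2$ the sum is bounded and $\e|X|^p<\infty$. For $p\le2$ the expectation is $O(r^{p-\alpha})$ and the sum is $O(r^{2-p}\log r)$.

\medskip
\noindent{\it The survival probability.}
Since $\sigma_r+(3r)^2\le(4r)^2$, on $\{\tau>\sigma_{4r}\}$ the walk restarted at $\sigma_r$ survives its own time $\sigma_{3r}$. On $\{|Z(\sigma_r)|\le2r\}$ we apply Lemma~\ref{l.boundary} with $\eta=4^{-p-1}$. For $R\ge C_\eta$ this gives
$$
q(4r)\le4^{-p-1}q(r)+Cr^{-p}h(r)+(2r)^{-p}J(r).
$$
Multiply by $(4r)^p$ and insert \eqref{h.bound} and \eqref{J.bound}:
$$
(4r)^pq(4r)\le Cr_0^p+\Big(\frac14+Cr_0^{-\varepsilon}+2^p\ell(r)\Big)A(r),\quad r\ge r_0.
$$
Choose $R$ so large that the bracket is at most $1/2$. Since $s^pq(s)\le(4r_0)^p$ for $s\le4r_0$, it follows that $A(r)\le Cr_0^p+A(r)/2$ for every $r>0$. Thus $A(r)\le2Cr_0^p$, which is \eqref{q.bound}.

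Now that $A$ is bounded, \eqref{J.bound} gives $J(r)\to0$, and \eqref{h.step} shows that $h(r)$ converges. Letting $r\to\infty$ in \eqref{h.bound} gives \eqref{V.bound}. The proposition is proved.

\section{The limit of $h$-transforms: proof of Theorem \ref{t.h}}\label{s.h}

We first identify $V$. The variable $W:=\sup_{k<\tau}|Z(k)|$ satisfies $\pr_x(W>r)\le q(r)$, so $\e_xW^{p-\varepsilon}<\infty$. By \eqref{harmonic} and \eqref{V.bound},
$$
\big|\e_x[u(Z(n));\tau>n]-V(x)\big|\le C\,\e_x[(1+W)^{p-\varepsilon};\tau>n]\to0,
$$
as stated in the introduction.

Let $f:D[0,1]\to[0,1]$ be continuous. By the definition of the Doob transform,
$$
\e_x^{(V)}f(X^{(n)})=\frac{n^{p/2}\,\pr_x(\tau>n)}{V(x)}\;\e_x\Big[f(X^{(n)})\frac{V(Z(n))}{n^{p/2}}\,\Big|\,\tau>n\Big].
$$
The first factor tends to $\varkappa$. By \eqref{V.bound}, $n^{-p/2}V(\sqrt nz)\to u(z)$ uniformly on bounded subsets of $K$. Theorem~\ref{t.meander} and Fatou's lemma therefore give
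$$
\liminf_{n\to\infty}\e_x^{(V)}f(X^{(n)})\ge\varkappa\,\e[f(M_K)u(M_K(1))].
$$
For $f=1$ the right side is $\int_Kue_1$, which equals $1$ by integration in polar coordinates. Applying the inequality to both $f$ and $1-f$, we conclude that $\e_x^{(V)}f(X^{(n)})$ converges to the right side.

By the description of $M_K$, its law weighted by $\varkappa u(M_K(1))$ has density $ue_t$ at time $t$, and afterwards follows the Doob transform by $u$. So it is $\pr_0^{(u)}$ restricted to $[0,1]$. Convergence on $[0,T]$ for integer $T$ follows from $X^{(n)}(Tt)=\sqrt T\,X^{(nT)}(t)$ and Brownian scaling.

\section{The limit of bridges: proof of Theorem \ref{t.bridge}}

Let $\xi_0$ be a possible value of $X$, and let $\Lambda$ be the lattice generated by the differences of possible values. The local limit theorem \cite{Stone} states that, with a constant $c_\Lambda>0$,
\begin{equation}\label{llt}
\sup_{z\in l\xi_0+\Lambda}\big|l^{d/2}\,\pr(S(l)=z)-c_\Lambda e^{-|z|^2/2l}\big|\to0,\quad l\to\infty.
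\end{equation}
It implies that rescaled bridges of the free walk converge to the Brownian bridge $B^{z,z'}$ whenever their rescaled endpoints converge to $z$ and $z'$. Indeed, on $[0,t]$ with $t<1$, the density of the bridge with respect to the free walk is a ratio of two local probabilities. By \eqref{llt}, it converges uniformly to its Brownian counterpart. Tightness near time $1$ follows by time reversal.

Put $N=[n/3]$ and $l=n-2N$. Cut the path into three pieces, indexed by $t\in[0,1]$:
$$
Y_1(t)=\frac{Z([Nt])}{\sqrt N},\qquad Y_2(t)=\frac{Z(N+[lt])}{\sqrt N},\qquad Y_3(t)=\frac{Z(n-[Nt])}{\sqrt N}.
$$
Let $f_1,f_2,f_3$ be bounded continuous functionals. Let tildes refer to an independent walk with step $-X$ started at $y$. Reversing time in the last piece, we have
\begin{align}\label{three}
&\e_x[f_1(Y_1)f_2(Y_2)f_3(Y_3);\tau>n,Z(n)=y]\\
\nonumber
&\qquad=\e_x\big[f_1(X^{(N)})f_3(\widetilde X^{(N)})\,G_n(Z(N),\widetilde Z(N));\tau>N,\widetilde\tau>N\big],
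\end{align}
where
$$
G_n(z,z'):=\e_z\big[f_2\big(Z([l\,\cdot])/\sqrt N\big);\tau>l,Z(l)=z'\big].
$$
Since $y-x\in n\xi_0+\Lambda$, the difference $\widetilde Z(N)-Z(N)$ always lies in $l\xi_0+\Lambda$.

By \eqref{llt}, the functions $N^{d/2}G_n$ are uniformly bounded. Suppose that $z_n'-z_n\in l\xi_0+\Lambda$ and $(z_n,z_n')/\sqrt N\to(z,z')\in K\times K$. Then
$$
N^{d/2}G_n(z_n,z'_n)\to G(z,z'):=c_\Lambda e^{-|z-z'|^2/2}\,\e[f_2(B^{z,z'});B^{z,z'}\text{ stays in }K].
$$
Here we have used that \eqref{cross} also holds for $B^{z,z'}$. This is so because the bridge ends in $K$, and its law on each $[0,t]$, $t<1$, is absolutely continuous with respect to that of $z+B$.

Divide \eqref{three} by $N^{-d/2}\,\pr_x(\tau>N)\pr(\widetilde\tau>N)$, and apply Theorem~\ref{t.meander} to both walks. By the extended continuous mapping theorem \cite[Theorem 5.5]{Bil}, the quotient tends to
$$
\e\big[f_1(M_K)f_3(M_K')\,G(M_K(1),M_K'(1))\big],
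$$
where $M'_K$ is an independent copy of $M_K$. For $f_1=f_2=f_3=1$ this limit is positive, since $K$ is open and connected. Taking ratios, we see that the conditional law of $(Y_1,Y_2,Y_3)$ converges. The constant $c_\Lambda$ cancels, so the limit depends only on $K$. It consists of three continuous paths with matching endpoints. Reversing the third, joining them and rescaling gives the limit of $X^{(n)}$, and Theorem~\ref{t.bridge} follows.

\end{document}
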